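\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\f}{\mathsf f}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}

\begin{document}

\title{The zero-sum partitions of finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A zero-sum partition of a finite abelian group $G$ is a partition of $G\setminus\{0\}$ into sets each of which has sum zero. In 1981, P. Tannenbaum asked which lists of cardinalities occur in such partitions. The answer is known for groups with at most three involutions, for elementary $2$-groups and, by work of A. M\"uyesser and A. Pokrovskiy, for groups of sufficiently large order. We give the answer for all finite abelian groups. In particular, we prove the conjecture of S. Cichacz that, if $G$ has more than one involution, then every list of integers greater than $2$ with sum $|G|-1$ occurs.
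\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{1}

Consider a finite abelian group $G$ and integers $r_1,\ldots,r_t\ge 2$ with sum $|G|-1$. A {\it zero-sum partition of $G$ of type} $(r_1,\ldots,r_t)$ is a partition of $G\setminus\{0\}$ into sets $S_1,\ldots,S_t$ such that each $S_i$ has $r_i$ elements and sum zero. We write $G[2]=\{g\in G\mid 2g=0\}$, and we denote by
\[
\f(G)=\frac{|G|-|G[2]|}{2}
\]
the number of two-element subsets of $G$ with sum zero.

Zero-sum partitions arose from Steiner triple systems and complete mappings (see \cite{Ta76,FGT}), and they are a standard tool in the theory of graph labelings. The problem of determining all possible types goes back to P. Tannenbaum \cite{Ta81}, who showed that every type occurs if $|G|$ is odd. The same holds for groups with exactly three involutions, as conjectured by G. Kaplan, A. Lev and Y. Roditty \cite{KLR} and proved by X. Zeng \cite{Ze}. Elementary $2$-groups are covered by the work of P. Tannenbaum \cite{Ta83}, L. Caccetta and R.-Z. Jia \cite{CJ}, and Y. Egawa \cite{Eg}.

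For an arbitrary group with more than one involution, S. Cichacz \cite{Ci} conjectured that every type with $r_1,\ldots,r_t\ge 3$ occurs. S. Cichacz and K. Suchan proved this for $2$-groups \cite{CS1}, and for all groups when $r_1,\ldots,r_t\ge 4$ \cite{CS2}. The strongest result so far is due to A. M\"uyesser and A. Pokrovskiy \cite{MP}. From their random version of the Hall--Paige conjecture they deduced a solution of Tannenbaum's problem, and with it Cichacz's conjecture, for all groups of sufficiently large order. We solve both problems for groups of every order, by an elementary argument which is independent of \cite{MP}. The central case is that of parts of size two and three.

\begin{theorem}\label{core}
Let $G$ be a finite abelian group with more than one involution, and let $m$ be an integer such that
\[
0\le m\le \f(G),\qquad m\ne \f(G)-1\qquad\text{and}\qquad 2m\equiv |G|-1 \pmod 3 .
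\]
Then $G$ has a zero-sum partition in which $m$ parts have size two and all other parts have size three.
\end{theorem}

This leads to the following list of all obstructions. We derive it from Theorem \ref{core} at the end of Section \ref{2}.

\begin{theorem}\label{main}
Let $G$ be a finite abelian group, let $r_1,\ldots,r_t\ge 2$ be integers with sum $|G|-1$, and let $m$ be the number of indices $i$ with $r_i=2$. Then $G$ has a zero-sum partition of type $(r_1,\ldots,r_t)$ if and only if the following conditions hold{\rm \,:}
\begin{enumerate}
\item $|G[2]|\ne 2$.
\item $m\le \f(G)$.
\item If $m=\f(G)-1$, then $r_i\ge 5$ for some $i$.
\end{enumerate}
\end{theorem}

If $G$ has more than one involution, then $\f(G)$ is even, and so all three conditions hold for $m=0$. Thus Cichacz's conjecture is true. Zero-sum partitions subject to an additional compatibility condition have recently been studied by A. Batal and S. Cichacz \cite{BC}.

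\medskip
\centerline{\it All groups below are finite, abelian and written additively.}

\section{Notation and tools from Combinatorial Group Theory}\label{2}

For integers $a,b$ we put $[a,b]=\{x\in\Z\mid a\le x\le b\}$, and $C_n=\Z/n\Z$. Let $G$ be a group. The sum of the elements of a subset $S\subset G$ is denoted by $\sigma(S)$. Recall that $\sigma(G)\ne 0$ if and only if $|G[2]|=2$. If $|G[2]|=2^k$, then $k$ is the {\it $2$-rank} of $G$.

By a {\it pair} (a {\it triple}) we always mean a subset of $G\setminus\{0\}$ with two (three) elements and sum zero. Thus the pairs are the sets $\{\pm g\}$ with $g\notin G[2]$, and a subset $S\subset G\setminus G[2]$ with $S=-S$ is a disjoint union of pairs. A {\it sextet} is a set $T\cup(-T)$, where $T$ is a triple disjoint from $-T$. Sextets are the good $6$-subsets of Tannenbaum \cite{Ta81}.

We use three results from the literature. The first collects the known cases of Theorem \ref{main} that we need (see \cite{Ta81,Ze} for the first item and \cite{CJ,Eg} for the second).

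\begin{theorem}\label{known}
Let $r_1,\ldots,r_t\ge 2$ be integers with sum $|G|-1$. Then $G$ has a zero-sum partition of type $(r_1,\ldots,r_t)$ in each of the following cases{\rm \,:}
\begin{enumerate}
\item $($Tannenbaum, Zeng$)$ The $2$-rank of $G$ is $0$ or $2$.
\item $($Caccetta--Jia, Egawa$)$ $G\cong C_2^k$ with $k\ge 2$, and $r_1,\ldots,r_t\ge 3$.
\end{enumerate}
\end{theorem}

The second is a theorem of M. Hall \cite{Ha}, and the third expresses the existence of Skolem sequences and hooked Skolem sequences (see \cite{Sk,OK}).

\begin{theorem}\label{hall}$($Hall$)$
Let $N$ be a group of order $\nu$, and let $b_1,\ldots,b_\nu\in N$ be not necessarily distinct elements with sum zero. Then there are enumerations $a_1,\ldots,a_\nu$ and $c_1,\ldots,c_\nu$ of $N$ such that $a_i+b_i+c_i=0$ for all $i\in[1,\nu]$.
\end{theorem}

\begin{theorem}\label{skolem}$($Skolem--O'Keefe$)$
For every $t\ge 1$, one of the sets $[1,3t]$ and $[1,3t+1]\setminus\{3t\}$ can be partitioned into three-element sets of the form $\{a,b,a+b\}$.
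\end{theorem}

We apply Hall's theorem in two ways. The first item below is the usual lifting by a complete mapping (compare \cite{Ze,CS1,CS2}). The second allows two cosets to take up an arbitrary zero-sum subset of the subgroup.

\begin{lemma}\label{lift}
Let $N\subset G$ be a subgroup.
\begin{enumerate}
\item Suppose that $|N[2]|\ne 2$. Then the preimage in $G$ of a triple of $G/N$ is a disjoint union of triples, and the preimage of a sextet is a disjoint union of sextets.
\item Let $x\in G$ with $2x\notin N$, and let $X\subset N\setminus\{0\}$ with $\sigma(X)=0$. Then $X\cup(x+N)\cup(-x+N)$ is a disjoint union of $|X|$ triples and $|N|-|X|$ pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Choose representatives $g_1,g_2,g_3$ of the three cosets with $g_1+g_2+g_3=0$. Since $\sigma(N)=0$, Theorem \ref{hall} applies to an enumeration $(b_i)$ of $N$, and the triples $\{g_1+a_i,\,g_2+b_i,\,g_3+c_i\}$ partition the preimage. For a sextet, take these triples together with their negatives.

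2. Apply Theorem \ref{hall} to the elements of $X$ followed by $|N|-|X|$ zeros. Take the triple $\{x+a_i,\,b_i,\,-x+c_i\}$ if $b_i\neq 0$, and the pair $\{x+a_i,\,-x+c_i\}$ if $b_i=0$.
\end{proof}

The next lemma is known, its second item being due to Tannenbaum \cite{Ta76,Ta81}. We include the short proof.

\begin{lemma}\label{sextets}
\begin{enumerate}
\item A cyclic group of order $6t+1$, $6t+4$ or $6t+5$ contains $t$ pairwise disjoint sextets.
\item If $|G|\equiv 1\pmod 6$, then $G\setminus\{0\}$ is a disjoint union of sextets.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $t\ge1$. Modulo the order of the group, the set in Theorem \ref{skolem} is disjoint from its negative. Hence the triples $\{a,b,-a-b\}$ yield $t$ disjoint sextets.

2. We use induction on $|G|$. If $|G|>1$, then $G$ has a quotient $G/N$ whose order is either a prime $p\equiv 1 \pmod 6$ or a product of two primes $p\equiv p'\equiv 5\pmod 6$. The nonzero elements of $G/N$ split into sextets. If $G/N$ is cyclic, this follows from 1. Otherwise $G/N$ is the additive group of $\mathbb F_{p^2}$, and we take the multiplicative cosets of the group of sixth roots of unity. Now apply Lemma \ref{lift}.1 to $G\setminus N$, and the induction hypothesis to $N$.
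\end{proof}

Finally, we describe how pairs can be linked with involutions. Let $x\in G\setminus G[2]$ and $\ell\ge 2$. A {\it cycle at} $x$ is a tuple $(v_1,\ldots,v_\ell)$ of distinct elements of $G[2]$ such that $v_i+v_j\ne 2x$ for all $i,j$. Then the pairs $\{\pm(x+v_i)\}$ are pairwise disjoint, and with $v_{\ell+1}=v_1$ their union is also partitioned by the sets
\[
\{x+v_i,\ -x-v_{i+1}\},\qquad i\in[1,\ell]. \tag{$*$}
\]
The $i$th of these sets has sum $v_i+v_{i+1}$, and we call these involutions the {\it steps} of the cycle. If the steps are distinct, then we adjoin to each set $(*)$ its step and obtain $\ell$ disjoint triples, which cover the $\ell$ pairs and the $\ell$ steps.

If $\ell=3$, then the steps are distinct and form a triple. In this case the nine elements involved are called a {\it nonet}. By a {\it block} we mean a sextet or a nonet. Each block has two partitions into pairs and triples, one with three pairs and one with none.

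\begin{proof}[Proof of Theorem \ref{main}, based on Theorem \ref{core}]
Suppose that the partition exists. Then $\sigma(G)=0$, which gives (1), and (2) is clear. If $m=\f(G)-1$, then the parts of size at least three contain exactly two elements $x,-x$ outside $G[2]$. Reduction modulo $G[2]$ shows that these lie in the same part. The rest of this part is a nonempty set of involutions with sum zero, so it has at least three elements. This gives (3).

Conversely, suppose that (1)--(3) hold. By Theorem \ref{known}.1 we may assume that $G$ has $2$-rank $k\ge 3$. Let $r_1\ge\ldots\ge r_t$. We use induction on $d=\f(G)-m$, and we note that the entries $r_i\ge 3$ have sum $2^k-1+2d$. If $d=0$, then we apply Theorem \ref{known}.2 to $G[2]$, and if $r_1\le 3$, then we apply Theorem \ref{core}. So let $d\ge 1$ and $r_1\ge 4$.

Replacing an entry $r\ge 4$ by the two entries $r-2$ and $2$ lowers $d$ by one if $r\ge 5$, and by two if $r=4$. If the new list satisfies (2) and (3), then we apply the induction hypothesis and merge two parts. Such a replacement is possible if $d=1$, if $d\ge 4$, and if $d=3$ and $r_1\ge 5$. For $d=2$ it is possible if some entry equals $4$, if $r_2\ge 5$, or if $r_1\ge 7$. Since $2^k+3\geq 11$ is not divisible by $3$, only two cases remain:
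\[
d=2,\ \ (r_1,r_2)=(5,3)\qquad\text{and}\qquad d=3,\ \ r_1=4,\ \ r_2,r_3\in\{3,4\}.
\]

In both cases Theorem \ref{known}.2 gives a zero-sum partition of $G[2]$ consisting of a part $Y$ of size $\sum_{i=1}^d(r_i-2)\ge 4$, and of one part of size $r_i$ for each $i>d$ with $r_i\ge 3$. Split $Y$ into sets $Y_1,\ldots,Y_d$ with $|Y_i|=r_i-2$, and put $y_i=\sigma(Y_i)$. Then $y_1+\ldots+y_d=0$. All $y_i$ are nonzero, because $|Y_i|\le 2$ except when $d=2$ and $i=1$, in which case $y_1=y_2$.

Fix $x\notin G[2]$. As $\langle y_1,y_2\rangle\ne G[2]$, we may apply an automorphism of $G[2]$ to the partition and assume that $2x\notin\langle y_1,y_2\rangle$. Then the elements $v_i=y_1+\ldots+y_{i-1}$, for $i\in[1,d]$, form a cycle at $x$ with steps $y_1,\ldots,y_d$. The union of $Y_i$ and the $i$th set $(*)$ has $r_i$ elements and sum zero. Together with the parts other than $Y$ and the remaining $\f(G)-d=m$ pairs, these sets form the required partition.
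\end{proof}

\section{The setting and the plan of the proof}\label{3}

For a group $G$ of $2$-rank $k\ge 2$, let $\A(G)$ be the set of all $m$ satisfying the assumptions of Theorem \ref{core}. Let $\M(G)$ be the set of all $m$ such that $G\setminus\{0\}$ is a disjoint union of $m$ pairs and some triples. We call $G$ {\it good} if $\A(G)\subset\M(G)$. Since $|G|=2\f(G)+2^k$, the set $\A(G)$ consists of the nonnegative terms of the progression
\[
\f(G)-\delta,\ \ \f(G)-\delta-3,\ \ \f(G)-\delta-6,\ \ldots,\qquad\text{where}\quad
\delta=\begin{cases}0&\text{if $k$ is even,}\\ 4&\text{if $k$ is odd.}\end{cases}
\]
If $G\ne G[2]$, then $\f(G)\ge 2^{k-1}\ge\delta$. Hence $\A(G)$ is empty only if $G$ is an elementary $2$-group of odd rank.

We show by induction on the order that all these groups are good. For $k=2$ this follows from Theorem \ref{known}.1. From now on, let $G$ be a group of order $n$ and of $2$-rank $k\ge 3$, and suppose that all smaller groups of $2$-rank at least two are good. We write
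\[
I=G[2]\qquad\text{and}\qquad G=L\oplus H,
\]
where $L$ is a $2$-group and $|H|$ is odd. We choose a subgroup, distribute its cosets among pairs and triples of the quotient, and then lift. This is done in three ways.

\begin{itemize}
\item[{\bf 1.}] If the complement of a subgroup splits into blocks and triples of involutions, then we pass to the subgroup (Lemma \ref{extend}).
\item[{\bf 2.}] For large $m$, we let two cosets take up the parts of a subgroup one at a time (Lemma \ref{large}).
\item[{\bf 3.}] For small $m$, we cover the complement of a subgroup of index four by triples (Lemma \ref{small}).
\end{itemize}

The groups $C_2^3\oplus H$ with $3\nmid |H|$, and four groups of order $16$ or $32$, need additional explicit constructions.

\section{Proof of Theorem \ref{core}}\label{4}

We begin with the three reductions.

\begin{lemma}\label{extend}
Let $J\subsetneq G$ be a subgroup of $2$-rank at least two which is not an elementary $2$-group of odd rank. If $G\setminus J$ is a disjoint union of blocks and of triples of involutions, then $G$ is good.
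\end{lemma}

\begin{proof}
Let $s$ be the number of blocks. Then $\f(G)=\f(J)+3s$. The number of involutions in $G\setminus J$ is divisible by $3$, so the $2$-ranks of $G$ and $J$ have the same parity. Since $\A(J)\ne\emptyset$, it follows that $\A(G)=\A(J)+\{0,3,\ldots,3s\}$. Now $J$ is good, and each block contributes either three pairs or none, as we please.
\end{proof}

\begin{lemma}\label{large}
Let $N\subset G$ be a subgroup containing $I$. Suppose that $G/N$ contains one pair and some sextets, pairwise disjoint, which cover all but $\lambda$ of its nonzero elements. Then every $m\in\A(G)$ with $m>\lambda|N|/2$ lies in $\M(G)$.
\end{lemma}

\begin{proof}
Let $\{\pm x+N\}$ be the given pair. By Theorem \ref{known}.2, the set $I\setminus\{0\}$ splits into triples and a set $X_0$ with $|X_0|=\delta$ and $\sigma(X_0)=0$. Let $X_1,\ldots,X_s$ be these triples together with the pairs in $N\setminus I$.

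For $j\in[0,s]$ we apply Lemma \ref{lift}.2 to $X=X_0\cup\ldots\cup X_j$. We keep $X_{j+1},\ldots,X_s$ as parts, and we split the elements outside $N\cup(\pm x+N)$ into pairs. This is a partition of $G\setminus\{0\}$ into pairs and triples. For $j=0$ it has $\f(G)-\delta$ pairs. Passing from $j-1$ to $j$ lowers the number of pairs by exactly three: the two cosets lose $|X_j|$ pairs, and if $|X_j|=2$, then the pair $X_j$ is lost as well. For $j=s$, only one pair is left in $N\cup(\pm x+N)$.

By Lemma \ref{lift}.1, the preimages of the given sextets split into sextets of $G$. We convert these into triples one at a time. Each conversion again removes three pairs, and we end with $1+\lambda|N|/2$ pairs.
\end{proof}

\begin{lemma}\label{small}
If $J\subset G$ is a subgroup of $2$-rank at least two with $G/J\cong C_2^2$, then $\A(J)\subset\M(G)$.
\end{lemma}

\begin{proof}
The group $J$ is good, and $G\setminus J$ splits into triples by Lemma \ref{lift}.1.
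\end{proof}

We first treat the groups with $H\ne\{0\}$.

\begin{proposition}\label{three}
If $3\mid n$, then $G$ is good.
\end{proposition}

\begin{proof}
Apply Lemma \ref{large}, with $\lambda=0$, to a subgroup of index three, and note that $0\notin\A(G)$.
\end{proof}

\begin{proposition}\label{mixed}
If $3\nmid n$, $H\ne\{0\}$ and $L\ne I$, then $G$ is good.
\end{proposition}

\begin{proof}
Let $p$ be a prime divisor of $|H|$. If $p\equiv 1\pmod 6$, take a subgroup $J$ of index $p$. It contains $L$, and $G\setminus J$ splits into sextets by Lemmas \ref{sextets} and \ref{lift}.1. Thus Lemma \ref{extend} applies.

Let $p\equiv 5\pmod 6$. Since $2p$ divides $|G/I|$, there is a subgroup $N\supset I$ with $G/N\cong C_{2p}$. As $2p\equiv 4\pmod 6$, Lemma \ref{sextets}.1 shows that the nonzero elements of $G/N$ split into sextets, one pair and the involution. Hence Lemma \ref{large}, with $\lambda=1$, gives all $m\in\A(G)$ with $m>n/(4p)$.

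Now let $m\in\A(G)$ with $m\le n/(4p)$. Take a basis $e_1,\ldots,e_k$ of $L$ with $2e_1\ne 0$, and put $J=\langle 2e_1,2e_2,e_3,\ldots,e_k\rangle\oplus H$. Then $G/J\cong C_2^2$, and $J$ has $2$-rank at least $k-1\ge 2$. Since $|H|\ge 5$ and $n\ge 80$, we have
\[
\f(J)\ge\frac12\Bigl(|J|-\frac{|J|}{|H|}\Bigr)\ge\frac{n}{10}\ge\frac n{20}+2\ge m+2 .
\]
Moreover $|J|\equiv n\pmod 3$. Thus $m\in\A(J)$, and Lemma \ref{small} applies.
\end{proof}

The case $L=I$ requires two constructions for $k=3$.

\begin{lemma}\label{eightone}
If $G=C_2^3\oplus H$ with $|H|\equiv 1\pmod 6$ and $|H|>1$, then $G$ is good.
\end{lemma}

\begin{proof}
By Lemma \ref{sextets}.2, the set $H\setminus\{0\}$ splits into sextets. Let $\{\pm a,\pm b,\pm c\}$, with $a+b+c=0$, be one of them. The others lift to sextets of $G$ by Lemma \ref{lift}.1. The remaining set
\[
Z=(I\setminus\{0\})\cup\bigl(I+\{\pm a,\pm b,\pm c\}\bigr)
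\]
contains $24$ pairs. So it suffices to split $Z$ into $m$ pairs and some triples for each $m\in\{2,5,\ldots,20\}$.

We denote the elements of $I$ by $0,1,\ldots,7$, added in binary without carry, and the elements of $G$ by $(u,g)$ with $u\in I$ and $g\in H$. In the array
\[
\begin{array}{c|cccccccc}
u&0&1&2&3&4&5&6&7\\ \hline
u'&0&2&4&6&3&1&7&5\\
u''&0&3&6&5&7&4&1&2
\end{array}
\]
each row enumerates $I$ and each column has sum zero. Thus the triples $R_u=\{(u,a),(u',b),(u'',c)\}$ and their negatives partition $Z\setminus I$.

Take the four sextets $R_u\cup(-R_u)$ with $u\in\{3,5,6,7\}$. They avoid the pairs of the cycle $(0,1,4,2)$ at $(0,a)$, which has steps $1,5,6,2$. They also avoid the pairs of the cycle $(0,3,4)$ at $(0,b)$, which has steps $3,7,4$. Hence $Z$ splits into four sextets, four triples, one nonet and five pairs. This gives $m\in\{5,8,\ldots,20\}$.

For $m=2$, take the triples $R_u$ with $u\notin\{0,1,2\}$, the triples $-R_u$ with $u\notin\{0,3,4\}$, and the pairs $\{\pm(0,a)\}$ and $\{\pm(0,b)\}$. The rest of $Z$ is covered by the seven triples $\{(v,g),(w,-g),(v+w,0)\}$ given by
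\[
\begin{array}{c|ccccccc}
g&a&a&b&b&c&c&c\\ \hline
v&1&2&2&4&0&3&6\\
w&3&4&6&3&5&0&7\\
v+w&2&6&4&7&5&3&1
\end{array}
\]
and the proof is complete.
\end{proof}

\begin{lemma}\label{eightfive}
If $G=C_2^3\oplus C_p$ with a prime $p\equiv 5\pmod 6$, then $G$ is good.
\end{lemma}

\begin{proof}
The elements of $\A(G)$ are multiples of $3$. By Lemma \ref{sextets}.1, we may apply Lemma \ref{large} with $N=I$ and $\lambda=2$. This leaves $m\in\{0,3,6\}$.

Write $G=K\oplus C$ with $K=\{0,u_1,u_2,u_3\}\cong C_2^2$ and $C=C_{2p}$. By Lemma \ref{sextets}.1, the set $C\setminus\{0\}$ splits into $(p-2)/3$ sextets and a set $\{p,z,-z\}$. We show that $(G\setminus C)\cup\{p,z,-z\}$ splits into triples. Consider the following $2p-1$ vectors in $C^3$:
\[
(j,\,j,\,-2j)\ \text{ for } j\in[0,p-1],\qquad (j,\,j+1,\,-2j-1)\ \text{ for } j\in[p,2p-2].
\]
Each has coordinate sum zero. In each coordinate the entries are distinct, and the missing values are $-1$, $p$ and $1$, respectively.

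Delete the vector with $j=0$ if $z$ is odd, and the vector with $j=p+1$ if $z$ is even. Let $s_i$ be the sum of the two values now missing in the $i$th coordinate. Then $(s_1,s_2,s_3)$ equals $(-1,p,1)$ in the first case and $(p,2,-2)$ in the second. In both cases $s_1+s_2+s_3=p$, and there are $c_1,c_2\in C$ with $s_1+2c_1=p$ and $s_2+2c_2=z$. After adding $(c_1,c_2,-c_1-c_2)$ to all vectors, we therefore have $(s_1,s_2,s_3)=(p,z,-z)$.

Each vector $(g_1,g_2,g_3)$ yields the triple $\{u_1+g_1,u_2+g_2,u_3+g_3\}$. The two uncovered elements of $u_i+C$ form a triple with $-s_i$. This is the desired splitting, and the sextets in $C$ now give $\{0,3,\ldots,p-2\}\subset\M(G)$.

It remains to consider $p=5$ and $m=6$. We write $G=I\oplus C_5$. By Lemma \ref{lift}.2, the set $(I\setminus\{0\})\cup(I\times\{\pm2\})$ splits into seven triples and one pair $\{\pm(w,2)\}$. Adding a fixed element of $I$ to all elements of $I\times\{\pm 2\}$ preserves the sums of these parts, so we may assume that $w\ne 0$. Replace the pair by the triple $\{(w,2),(w,-1),(0,-1)\}$ and its negative. What is left of $I\times\{\pm1\}$ consists of six pairs.
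\end{proof}

\begin{proposition}\label{elementary}
If $3\nmid n$, $H\ne\{0\}$ and $L=I$, then $G$ is good.
\end{proposition}

\begin{proof}
We distinguish two cases.

\smallskip\noindent
CASE 1: \, $k\ge 4$.

Let $I'\subset I$ be a subgroup of index four, and put $J=I'\oplus H$. By Lemma \ref{lift}.1, the set $I\setminus I'$ splits into triples. If $\{y_1,y_2,y_3\}$ is one of them, then the triples $\{y_1+g,\,y_2+g,\,y_3-2g\}$ with $g\in H$ partition $\{y_1,y_2,y_3\}+H$. For $g\ne0$, the triples belonging to $g$ and $-g$ form a sextet. Thus Lemma \ref{extend} applies.

\smallskip\noindent
CASE 2: \, $k=3$.

By Lemma \ref{eightone} we may assume that $|H|\equiv 5\pmod 6$. Then $H$ has a subgroup $P$ of prime order $p\equiv5\pmod 6$, and the index of $J=I\oplus P$ is congruent to $1$ modulo $6$. If $J=G$, then we use Lemma \ref{eightfive}. Otherwise $G\setminus J$ splits into sextets by Lemmas \ref{sextets}.2 and \ref{lift}.1, and Lemma \ref{extend} applies.
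\end{proof}

We turn to $2$-groups. One cycle will be used twice. If $k=3$, $x\in G$ has order four, $\iota=2x$, and $\iota,a,b$ is a basis of $I$, then
\[
(0,\ b,\ a,\ a+b+\iota) \tag{$**$}
\]
is a cycle at $x$ whose steps are the four elements of $I\setminus\langle\iota,a\rangle$.

\begin{proposition}\label{indextwo}
If $(G:I)\le 2$, then $G$ is good.
\end{proposition}

\begin{proof}
For $G=I$ this follows from Theorem \ref{known}.2. So let $G\cong C_4\oplus C_2^{k-1}$. Then $\f(G)=2^{k-1}$. Let $x$ generate the first summand, and put $\iota=2x$.

\smallskip\noindent
CASE 1: \, $k=3$.

Here $\A(G)=\{0\}$. We take the four triples given by $(**)$ and the triple $\{\iota,a,\iota+a\}$.

\smallskip\noindent
CASE 2: \, $k=4$.

Here $\A(G)=\{2,5,8\}$. Split $I\setminus\{0\}$ into five triples, and choose two of them which do not contain $\iota$. They have the form $U_1\setminus\{0\}$ and $U_2\setminus\{0\}$ with subgroups $U_1,U_2$ such that $I=U_1\oplus U_2$. Thus $\iota=t_1+t_2$ with nonzero $t_i\in U_i$. The sets $U_1\setminus\{0\}$ and $U_2\setminus\{t_2\}$ are disjoint, and no two elements of their union have sum $\iota$. Regarded as cycles at $x$, they yield two disjoint nonets whose steps are the two chosen triples. Hence $G\setminus\{0\}$ splits into two nonets, three triples and two pairs.

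\smallskip\noindent
CASE 3: \, $k\ge 5$.

Write $G=J\oplus K$ with $x\in J$ and $K=\{0,u_1,u_2,u_3\}\cong C_2^2$. We identify $V=J[2]$ with the additive group of the field with $2^{k-2}\geq 8$ elements. Choose a subgroup $W\subset V$ of index two and distinct elements $w_1,w_2,w_3\in V\setminus W$. The elements $\alpha_i=\iota/w_i$ are distinct and nonzero, and $V=\alpha_iW\oplus\langle\iota\rangle$ for each $i$. For $w\in V$, consider the cycle
\[
(\alpha_1w+u_1,\ \alpha_2w+u_2,\ \alpha_3w+u_3)
\]
at $x$. Its steps are the elements $(\alpha_i+\alpha_j)w+u_i+u_j$ with $i<j$. As $w$ runs through $V$, these triples of steps partition $V+\{u_1,u_2,u_3\}$. The pairs of the cycle are the sets $x+u_i+\alpha_iw+\langle\iota\rangle$. As $w$ runs through $W$, these pairs partition $x+V+\{u_1,u_2,u_3\}$. Therefore $G\setminus J$ splits into the nonets belonging to $w\in W$ and the triples of steps belonging to $w\in V\setminus W$. Now Lemma \ref{extend} applies.
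\end{proof}

\begin{lemma}\label{indexfour}
Let $G'$ be a $2$-group of rank at least three with $(G':G'[2])\ge 4$. Then there is a subgroup $J\supset G'[2]$ of index four such that $G'\setminus J$ is a disjoint union of sextets.
\end{lemma}

\begin{proof}
If $G'$ has exponent at least $8$, then there is an epimorphism $G'\to C_8$, and its kernel has rank at least two. The set $C_8\setminus\{0,4\}$ is the sextet of the triple $\{1,2,5\}$. By Lemma \ref{lift}.1, we may take for $J$ the preimage of $\{0,4\}$.

Otherwise $G'=C_4^2\oplus N$ with $N$ nontrivial of exponent at most four, and we put $J=(2C_4)^2\oplus N$. We write elements as strings of coordinates, and we give one triple from each sextet. The set $C_4^2\setminus (2C_4)^2$ consists of the sextets of $\{10,01,33\}$ and $\{12,23,13\}$. So Lemma \ref{lift}.1 applies unless $N$ is cyclic. For $N=C_2$ we take
\[
\{100,010,330\},\ \{120,031,331\},\ \{101,210,131\},\ \{121,231,130\},
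\]
and for $N=C_4$ we take
\begin{gather*}
\{100,010,330\},\ \{101,011,332\},\ \{102,013,333\},\ \{103,212,133\},\\
\{120,230,130\},\ \{121,032,331\},\ \{122,231,131\},\ \{123,233,132\}.
\end{gather*}
Each of the two lists contains exactly one of $g$ and $-g$ for every $g\in G'\setminus J$.
\end{proof}

\begin{proposition}\label{twogroup}
If $G$ is a $2$-group with $(G:I)\ge 4$, then $G$ is good.
\end{proposition}

\begin{proof}
Lemmas \ref{indexfour} and \ref{extend} give the assertion unless $(G:I)=4$ and $k$ is odd. So let $G$ be isomorphic to $C_8\oplus C_2^{k-1}$ or to $C_4^2\oplus C_2^{k-2}$, with $k$ odd.

\smallskip\noindent
CASE 1: \, $k\ge 5$.

Write $G=J\oplus K$ with $K=\{0,u_1,u_2,u_3\}\cong C_2^2$. By Lemma \ref{lift}.1, the set $I\setminus J[2]$ splits into triples. By Lemma \ref{indexfour}, applied to $G'=J$, the set $J\setminus J[2]$ splits into sextets. Let $S$ be one of them, with triple $\{a,b,c\}$. Then $S+\{u_1,u_2,u_3\}$ is the disjoint union of the sextets of the three triples $\{a+u_i,\,b+u_{i+1},\,c+u_{i+2}\}$, where indices are taken modulo $3$. Thus Lemma \ref{extend} applies.

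\smallskip\noindent
CASE 2: \, $k=3$.

Here $n=32$, $\f(G)=12$ and $\A(G)=\{2,5,8\}$. Let $e_1,e_2,e_3$ be a basis of $G$ with nonincreasing orders. Then $J=\langle 2e_1,e_2\rangle\cong C_2\oplus C_4$ satisfies $G/J\cong C_2^2$ and $\A(J)=\{2\}$. Hence $2\in\M(G)$ by Lemma \ref{small}.

Choose $x$ of order four and $y$ outside the subgroup $I\cup(x+I)$, and put $\iota=2x$. Since $2y\notin\{0,\iota\}$, there is a basis $\iota,a,b$ of $I$ with $2y\notin\langle\iota,a\rangle$. Then $(0,\iota,a)$ is a cycle at $y$, and its nonet is disjoint from the four triples given by $(**)$. The remaining nonzero elements form five pairs. Hence $5,8\in\M(G)$.
\end{proof}

It remains to collect the cases.

\begin{proof}[Proof of Theorem \ref{core}]
Let $G=L\oplus H$ be as in Section \ref{3}. If $H=\{0\}$, then $G$ is good by Propositions \ref{indextwo} and \ref{twogroup}. If $3$ divides $|H|$, then $G$ is good by Proposition \ref{three}. In all other cases, Proposition \ref{mixed} applies when $L\ne I$, and Proposition \ref{elementary} applies when $L=I$. This completes the induction.
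\end{proof}

\end{document}
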